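\documentclass[10pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Left tails of deformed Tracy-Widom distributions]{A short proof of the left-tail asymptotics of the deformed Tracy-Widom distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bothner and Buckingham's left-tail expansions for the thinned GOE, GUE and GSE Tracy-Widom distributions, constant factors included. The proof consists of estimates for ordinary differential equations on the real line. It uses no Riemann-Hilbert problem, and it assumes no connection formula or total integral for the second Painlev\'e equation. If each eigenvalue is removed with probability $\e^{-v}$, the error in the GUE expansion is shown to be $\Oh((v+v^3)|s|^{-3/2})$, uniformly for $v$ up to a constant multiple of $|s|^{3/2}$. This contains the original error bound and the original range of $v$.
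\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a large GOE ($\beta=1$), GUE ($\beta=2$) or GSE ($\beta=4$) matrix fluctuates according to the Tracy-Widom law $F_\beta$ \cite{TW1,TW2}. Suppose that each eigenvalue is observed only with probability $\gamma$, independently of the others. The largest observed eigenvalue then has the limiting distribution function
\begin{equation*}
	F_\beta(s,\gamma)=\mathbb{E}\big[(1-\gamma)^{N_\beta(s)}\big],
\end{equation*}
where $N_\beta(s)$ counts the points in $(s,\infty)$ of the soft-edge point process, normalized as in \cite{BB}. Bohigas, de Carvalho and Pato \cite{BCP} observed that this family passes from Tracy-Widom to Weibull statistics as $\gamma$ decreases from $1$ to $0$. The passage is governed by the left tail $s\to-\infty$, which is our subject.

Since $F_\beta(s,\gamma)$ is the generating function of $N_\beta(s)$, it is given by well-known formul\ae. Let $K_s$ be the operator on $L^2(s,\infty)$ with kernel
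\begin{equation*}
	K(x,y)=\int_0^\infty\Ai(x+r)\Ai(y+r)\,\d r=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\end{equation*}

\begin{prop}[\cite{TW1} for $\beta=2$; \cite{D,F} for $\beta=1,4$]\label{prop:TW}
For $\gamma\in[0,1)$, the function $u(x)=u(x,\gamma):=\sqrt{\gamma}\,\big((1-\gamma K_x)^{-1}\Ai\big)(x)$ solves
\begin{equation}\label{PII}
	u''=xu+2u^3,\qquad u(x)\sim\sqrt{\gamma}\,\Ai(x),\quad x\to+\infty,
\end{equation}
and
\begin{equation}\label{F2}
	F_2(s,\gamma)=\det(1-\gamma K_s)=\exp\left(-\int_s^\infty(x-s)u^2(x,\gamma)\,\d x\right).
\end{equation}
With $\mu(s,\gamma):=\int_s^\infty u(x,\gamma)\,\d x$ and $\tilde\gamma:=2\gamma-\gamma^2$, one also has
\begin{equation}\label{F14}
\begin{split}
	F_1(s,\gamma)^2&=F_2(s,\tilde\gamma)\,\frac{1-\gamma+\cosh\mu(s,\tilde\gamma)-\sqrt{\tilde\gamma}\,\sinh\mu(s,\tilde\gamma)}{2-\gamma},\\
	F_4(s,\gamma)^2&=F_2(s,\gamma)\cosh^2\left(\tfrac12\mu(s,\gamma)\right).
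\end{split}
\end{equation}
\end{prop}

The function $u$ is the Ablowitz-Segur solution of the second Painlev\'e equation.

\subsection{Statement of results and discussion}
Throughout the paper, for $s\leq-1$ and $\gamma\in[0,1)$,
\begin{equation*}
	t:=(-s)^{\frac32},\qquad v:=-\ln(1-\gamma),\qquad
	\mathcal{G}(v):=\ln\left(G\Big(1+\frac{\im v}{2\pi}\Big)G\Big(1-\frac{\im v}{2\pi}\Big)\right),
\end{equation*}
where $G$ is the Barnes $G$-function.

\begin{theo}\label{thm:GUE}
There are absolute constants $c,C>0$ such that, for $t\geq1$ and $0\leq v\leq ct$,
\begin{equation}\label{main}
	\ln F_2(s,\gamma)=-\frac{2v}{3\pi}t+\frac{v^2}{4\pi^2}\ln(8t)+\mathcal{G}(v)+r_2(s,v),\qquad
	|r_2(s,v)|\leq C\,\frac{v+v^3}{t}.
\end{equation}
The error term is differentiable in $s$.
\end{theo}

\begin{theo}\label{thm:GOSE}
For fixed $\gamma\in[0,1)$,
\begin{align*}
	\ln F_1(s,\gamma)&=-\frac{2v}{3\pi}t+\frac{v^2}{2\pi^2}\ln(8t)+\frac12\mathcal{G}(2v)+\frac12\ln\frac{2}{1+\e^v}+r_1(s,v),\\
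	\ln F_4(s,\gamma)&=-\frac{v}{3\pi}t+\frac{v^2}{8\pi^2}\ln(8t)+\frac12\mathcal{G}(v)+\frac12\ln\frac{1+\e^{v/2}}{2}+r_4(s,v),
\end{align*}
where $r_1,r_4$ are differentiable in $s$ and are $\Oh(|s|^{-\frac34})$ as $s\to-\infty$.
\end{theo}

These expansions are due to Bothner and Buckingham \cite{BB}. The constant in \eqref{main} had been conjectured by Bogatskiy, Claeys and Its \cite{BCI}. In \cite{BB}, expansion \eqref{main} is proved for $-s\geq s_0(\epsilon)$ and $0\leq v<|s|^{\frac12-\epsilon}$, with $|r_2|\leq c_1v^3|s|^{-\frac32}+c_2v|s|^{-1}$. Theorem \ref{thm:GUE} contains that statement, because $|s|^{\frac12}\leq ct$ for large $|s|$ and $t\geq|s|$. Our bound has the form known for the sine kernel \cite{BDIK}. It is small only when $v^3\ll t$, so the larger range says nothing about the elliptic regime $v\asymp t$. Theorem \ref{thm:GOSE} is the second main result of \cite{BB}, with the GSE constant written in a shorter form.

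The proof in \cite{BB} is a nonlinear steepest descent analysis with an Airy and a confluent hypergeometric parametrix. It is carried out first for fixed $v$, and then with shrinking disks for growing $v$. The closest earlier work to ours is by Bothner, Its and Prokhorov \cite{BIP}. They express $\ln F_2$ through a classical action, following \cite{IP,ILP}, and obtain \eqref{main} for fixed $\gamma$ by inserting the Ablowitz-Segur connection formul\ae\ and their $\gamma$-derivatives. Related results for several discontinuities and for generic Painlev\'e-II tau functions are in \cite{CC} and \cite{ILTZ}. They take as input, respectively, \eqref{main} itself and the known connection formul\ae.

\begin{rem}
Three ingredients of our proof are borrowed, although we prove each of them below. The action identity \eqref{action} is from \cite{BIP}. The analysis of the Flaschka-Newell Lax pair \cite{FN} by WKB approximation and parabolic cylinder functions is the classical isomonodromic route to the connection formul\ae\ \cite{SA}, see \cite{IN,IK,BCLM}; its reading as a Landau-Zener problem \cite{Z} on the real axis is used, at a physical level of rigor, in \cite{Si}. The evaluation of the Lax pair at the origin in terms of $\mu$ is from \cite{BBDI}. The savings come from the three observations in Subsection \ref{sec:outline}.
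\end{rem}

\subsection{Determinantal formul\ae\ and standard facts}\label{sec:facts}
Besides Proposition \ref{prop:TW}, we quote only textbook properties of the Airy, parabolic cylinder, Gamma and Barnes functions \cite{NIST}. The kernel $K$ defines an orthogonal projection on $L^2(\mathbb{R})$. Its compression $K_s$ is trace class, with eigenvalues $1\geq\lambda_1(s)\geq\lambda_2(s)\geq\dots\geq0$. By definition,
\begin{equation*}
	\gamma^{-\frac12}u(x,\gamma)=\Ai(x)+\gamma\big\langle K(x,\cdot),(1-\gamma K_x)^{-1}\Ai\big\rangle_{L^2(x,\infty)},\qquad\|(1-\gamma K_x)^{-1}\|\leq\frac{1}{1-\gamma}.
\end{equation*}
It follows that $u$ is smooth on $\mathbb{R}\times(0,1)$, and that $\gamma^{-\frac12}\mu(s,\gamma)\to\int_s^\infty\Ai$ as $\gamma\downarrow0$. It also follows, using \eqref{PII}, that $u$, $u'$ and their $\gamma$-derivatives decay faster than exponentially as $x\to+\infty$, locally uniformly in $\gamma\in(0,1)$. The differentiability assertions in both theorems are now immediate from \eqref{F2} and \eqref{F14}.

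\subsection{Overview and outline}\label{sec:outline}
Section \ref{sec:diff} records identities for the $s$- and $\gamma$-derivatives of $\ln F_2$. The rest of the proof rests on three observations.
\begin{enumerate}
	\item The inequality $-\ln F_2\leq v\tr K_s$ confines $u$ to its potential well as soon as $t$ exceeds a multiple of $v$. Averaging \eqref{PII} then gives \eqref{main}, with the full uniform error bound, up to an unknown function of $v$ alone (Section \ref{sec:avg}). From there on $\gamma$ stays in a compact set and $o(1)$ errors suffice.
	\item One solution of the Lax pair is real at the origin. This single condition fixes the phase of $u$ in terms of its amplitude, and no Stokes data are needed (Section \ref{sec:lax}).
	\item The Hamiltonian is monotone in $\gamma$. The action can therefore be computed without differentiating any asymptotic formula (Section \ref{sec:const}).
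\end{enumerate}
Section \ref{sec:GOSE} derives Theorem \ref{thm:GOSE} from the same estimates.

\section{Differential identities}\label{sec:diff}

Let $H:=(u')^2-xu^2-u^4$. By \eqref{PII} we have $H'=-u^2$, so \eqref{F2} gives
\begin{equation}\label{H}
	\frac{\partial}{\partial s}\ln F_2(s,\gamma)=H(s)=\int_s^\infty u^2\,\d x.
\end{equation}
For $s\leq-1$ we use the rescaled variables
\begin{equation}\label{vars}
	p:=|s|^{\frac14}u(s),\quad q:=|s|^{-\frac14}u'(s),\quad p+\im q=:\rho\,\e^{\im\phi},\quad
	E:=|s|^{-\frac12}H(s)=\rho^2-\frac{p^4}{t}.
\end{equation}
Since $\partial_t=-\frac23|s|^{-\frac12}\partial_s$, equations \eqref{PII} and \eqref{H} take the following form.

\begin{prop}\label{prop:ds}
For fixed $\gamma$, with a dot denoting $\partial_t$, we have $\partial_t\ln F_2=-\frac23E$ and
\begin{equation}\label{system}
	\dot p=-\frac23q+\frac{p}{6t},\qquad\dot q=\frac23p-\frac{q}{6t}-\frac{4p^3}{3t},\qquad\dot E=\frac{2p^2-E}{3t}.
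\end{equation}
\end{prop}

The dependence on $\gamma$ is described next.

\begin{prop}\label{prop:dg}
For fixed $s\leq-1$ and $\gamma\in(0,1)$, we have $\partial_\gamma E\geq0$ and
\begin{equation}\label{action}
	\frac{\partial}{\partial\gamma}\left(\ln F_2+\frac23tE-\frac13pq\right)=q\,\partial_\gamma p-p\,\partial_\gamma q.
\end{equation}
\end{prop}

\begin{proof}
By the min-max principle, each $\lambda_j(s)$ is non-increasing in $s$. Hence $\partial_\gamma\ln F_2=-\sum_j\lambda_j/(1-\gamma\lambda_j)$ is non-decreasing in $s$, that is, $\partial_\gamma H\geq0$. Next,
\begin{equation*}
	\ln F_2-\frac23sH-\frac13uu'=\int_s^\infty u^4\,\d x,\qquad
	\frac{\partial}{\partial\gamma}\int_s^\infty u^4\,\d x=u'\,\partial_\gamma u-u\,\partial_\gamma u'.
\end{equation*}
Indeed, in each identity both sides vanish at $s=+\infty$ and, by \eqref{PII}, have the same $s$-derivative. Combining the two gives \eqref{action}.
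\end{proof}

\section{Uniform asymptotics via Proposition \ref{prop:ds}}\label{sec:avg}

\subsection{Preliminary estimates}
We begin with two rough and standard trace estimates.

\begin{lem}\label{lem:trace}
As $s\to-\infty$, $\tr K_s=\frac{2}{3\pi}t+o(t)$ and $\tr(K_s-K_s^2)=o(t)$.
\end{lem}

\begin{proof}
The first claim follows from $K(x,x)=\Ai'(x)^2-x\Ai(x)^2\sim\frac1\pi|x|^{\frac12}$ as $x\to-\infty$. Since $K$ is a projection kernel,
\begin{equation*}
	\tr(K_s-K_s^2)=\int_s^\infty\left(\int_{-\infty}^sK(x,y)^2\,\d y\right)\d x,
\end{equation*}
and the inner integral is at most $K(x,x)$. Thus $s<x<s+1$ contributes $\Oh(|s|^{\frac12})$. For $x>s+1$ we use $K(x,y)^2\leq\alpha(x)\alpha(y)(x-y)^{-2}$, where $\alpha:=\Ai^2+(\Ai')^2$ is $\Oh((1+|x|)^{\frac12})$ and decays exponentially at $+\infty$. The inner integral is then at most a constant times $\alpha(x)\big(|s|^{\frac12}(x-s)^{-1}+(x-s)^{-\frac12}\big)$. The total is $\Oh(|s|\ln|s|)$.
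\end{proof}

The function $\lambda\mapsto\ln(1-\gamma\lambda)+v\lambda$ is smooth and concave on $[0,1]$ and vanishes at both ends. It therefore lies between $0$ and a $\gamma$-dependent multiple of $\lambda(1-\lambda)$. Summing over the eigenvalues of $K_s$, we get
\begin{equation}\label{rough}
	-\ln F_2\leq v\tr K_s\quad\text{for all }s,\gamma;\qquad\quad\ln F_2=-\frac{2v}{3\pi}t+o(t)\quad\text{for fixed }\gamma.
\end{equation}

\begin{lem}\label{lem:apriori}
There is an absolute constant $c_0>0$ such that $0\leq E\leq c_0v$ and $\rho^2\leq2c_0v$ whenever
\begin{equation}\label{region}
	t\geq t_*:=\max\{1,5c_0v\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{H}, the function $H$ is non-negative and non-increasing. So, for all $t\geq1$,
\begin{equation*}
	0\leq tE=|s|H(s)\leq\int_{2s}^\infty H\,\d x=-\ln F_2(2s,\gamma)\leq v\tr K_{2s}\leq c_0vt.
\end{equation*}
In particular $E\leq t/5$ for $t\geq t_*$. On this half-line $p^2$ never equals $t/2$, since that would give $E\geq t/4$ by \eqref{vars}. If $p^2>t/2$ on the whole half-line, then $\dot E>\frac{4}{15}$ by \eqref{system}, contradicting $E\leq c_0v$. Hence $p^2<t/2$ throughout, and $E\geq q^2+\frac12p^2\geq\frac12\rho^2$.
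\end{proof}

\subsection{Averaging}
In this subsection \eqref{region} is in force and all implied constants are absolute. From \eqref{vars} and \eqref{system} we find $\partial_t(pq)=\frac23(2p^2-E)-2p^4/t$, and therefore
\begin{equation}\label{invariant}
	\frac{\partial}{\partial t}\left(E-\frac{pq}{2t}\right)=\frac{p^4+\frac12pq}{t^2}.
\end{equation}
By Lemma \ref{lem:apriori}, the right side is $\Oh((v+v^2)t^{-2})$. So $E$ has a limit as $t\to\infty$. Since $\partial_t\ln F_2=-\frac23E$, the second part of \eqref{rough} shows that this limit is $v/\pi$. Consequently
\begin{equation}\label{amplitude}
	E=\frac v\pi+\Oh\left(\frac{v+v^2}{t}\right),\qquad\rho^2=\frac v\pi+\Oh\left(\frac{v+v^2}{t}\right).
\end{equation}
To integrate \eqref{invariant} more accurately, we read off from \eqref{system} that
\begin{equation*}
	pq=-\frac34\,\partial_t(p^2)+\Oh\left(\frac vt\right),\qquad
	p^4=\frac38\rho^4+\frac{3}{16}\,\partial_t\big(5p^3q+3pq^3\big)+\Oh\left(\frac{v^2+v^3}{t}\right).
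\end{equation*}
One integration by parts and \eqref{amplitude} give, for $j=1,2$,
\begin{equation}\label{means}
	\int_t^\infty\frac{pq}{r^j}\,\d r=\Oh\left(\frac{v}{t^j}\right),\qquad
	\int_t^\infty\frac{p^4}{r^2}\,\d r=\frac{3v^2}{8\pi^2t}+\Oh\left(\frac{v^2+v^3}{t^2}\right),
\end{equation}
where $p,q$ are evaluated at time $r$. Integrating \eqref{invariant} from $t$ to $\infty$, and using $v^2\leq v+v^3$, we obtain
\begin{equation}\label{Eexp}
	E=\frac v\pi+\frac{pq}{2t}-\frac{3v^2}{8\pi^2t}+\Oh\left(\frac{v+v^3}{t^2}\right).
\end{equation}
We insert this into $\partial_t\ln F_2=-\frac23E$ and integrate once more, now using \eqref{means} with $j=1$. The outcome is as follows.

\begin{prop}\label{prop:unif}
There is a function $B:[0,\infty)\to\mathbb{R}$ such that, in the region \eqref{region},
\begin{equation}\label{Fexp}
	\ln F_2(s,\gamma)=-\frac{2v}{3\pi}t+\frac{v^2}{4\pi^2}\ln(8t)+B(v)+\Oh\left(\frac{v+v^3}{t}\right)
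\end{equation}
with an absolute implied constant.
\end{prop}

By \eqref{Fexp}, $B$ is a locally uniform limit of continuous functions, so it is continuous, and $B(0)=0$. Theorem \ref{thm:GUE}, with $c=1/(5c_0)$, is thus reduced to the identity $B=\mathcal{G}$.

\section{The Lax pair and the phase}\label{sec:lax}

\subsection{A linear equation with known boundary values}
Put $\theta(\kappa):=\frac t2\big(\frac13\kappa^3-\kappa\big)$.

\begin{lem}\label{lem:lax}
For $s\leq-1$ and $\gamma\in(0,1)$, the real-linear equation
\begin{equation}\label{keq}
	\frac{\d\psi}{\d\kappa}=-\im\omega\psi+g\overline\psi,\qquad\omega:=\theta'(\kappa)+p^2,\quad g:=\sqrt t\,(\kappa p+\im q),
\end{equation}
has a solution $\psi:[0,\infty)\to\mathbb{C}$ with $\psi(0)=\e^{-\mu(s,\gamma)}$ and $\psi(\kappa)\e^{\im\theta(\kappa)}\to1$ as $\kappa\to\infty$.
\end{lem}

\begin{proof}
For real $x,k$, the Flaschka-Newell pair can be written for one complex function as
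\begin{equation*}
	\partial_x\psi=L\psi:=-\im k\psi+u\overline\psi,\qquad
	\partial_k\psi=M\psi:=-\im(4k^2+x+2u^2)\psi+(4ku+2\im u')\overline\psi.
\end{equation*}
Direct computation gives $(\partial_xM-\partial_kL+[M,L])\psi=2\im(u''-xu-2u^3)\overline\psi=0$. Let $\vartheta:=kx+\frac43k^3$, and let $f$ solve the Volterra equation
\begin{equation*}
	f(x,k)=1-\int_x^\infty u(y)\,\e^{2\im\vartheta(y,k)}\,\overline{f(y,k)}\,\d y.
\end{equation*}
Then $\psi:=\e^{-\im\vartheta}f$ satisfies $\partial_x\psi=L\psi$. By the computation above, so does $\delta:=\partial_k\psi-M\psi$. The decay of $u$ and $u'$ gives $f\to1$, $\partial_kf\to0$ and hence $\delta\to0$ as $x\to+\infty$. Since $\big|\partial_x|\delta|^2\big|\leq2|u||\delta|^2$ and $u$ is integrable at $+\infty$, we conclude that $\delta\equiv0$.

At $k=0$ the Volterra equation is solved by $f=\e^{-\mu(x,\gamma)}$. As $k\to\infty$, integration by parts gives $\sup_{x\geq s}\big|\int_x^\infty u\,\e^{2\im\vartheta}\d y\big|=\Oh(k^{-1})$, and so $f(s,k)\to1$ by Gronwall's inequality. Finally, the substitution $x=s$, $k=\frac12|s|^{\frac12}\kappa$ turns $\vartheta$ into $\theta$ and $\partial_k\psi=M\psi$ into \eqref{keq}.
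\end{proof}

\subsection{Local analysis}
For large $t$, equation \eqref{keq} has a single transition region, near $\kappa=1$. There it reduces to Weber's equation, in the form
\begin{equation}\label{model}
	\frac{\d w}{\d\tau}=-\im\tau w+\xi\overline w,\qquad\xi\in\mathbb{C},\quad a:=|\xi|^2.
\end{equation}

\begin{lem}\label{lem:weber}
The solutions of \eqref{model} form a family $w_A$, $A\in\mathbb{C}$, with
\begin{equation*}
	w_A(\tau)\,\e^{\frac{\im}{2}\tau^2}|\tau|^{-\frac{\im}{2}a}=\Oh\left(\frac{|A|}{|\tau|}\right)+\begin{cases}A,&\tau\to+\infty,\\ \e^{\frac\pi2a}A+b(\xi)\overline A,&\tau\to-\infty,\end{cases}
\end{equation*}
uniformly for bounded $\xi$. Here
\begin{equation*}
	b(\xi):=-\frac{\sqrt\pi\,\e^{\frac{\im\pi}{4}}\,2^{\frac{\im}{2}a}\,\e^{\frac\pi4a}}{\Gamma(1+\frac{\im}{2}a)}\,\xi,\qquad|b(\xi)|^2=\e^{\pi a}-1.
\end{equation*}
\end{lem}

\begin{proof}
Let $\nu:=\frac{\im}{2}a$ and $\zeta:=\sqrt2\,\e^{\frac{\im\pi}{4}}\tau$. In terms of parabolic cylinder functions, set
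\begin{equation*}
	W_1:=2^{-\frac\nu2}\e^{-\frac{\im\pi}{4}\nu}D_\nu(\zeta),\qquad
	W_2:=2^{-\frac{\nu+1}{2}}\e^{\frac{\im\pi}{4}(3-\nu)}\,\overline\xi\,D_{\nu-1}(\zeta).
\end{equation*}
The recurrences $D_\nu'=-\frac12\zeta D_\nu+\nu D_{\nu-1}$ and $D_{\nu-1}'=\frac12\zeta D_{\nu-1}-D_\nu$ give
\begin{equation*}
	\partial_\tau W_1=-\im\tau W_1+\xi W_2,\qquad\partial_\tau W_2=\im\tau W_2+\overline\xi W_1.
\end{equation*}
So $w_A:=AW_1+\overline{AW_2}$ solves \eqref{model}. By \cite[\S12.9]{NIST}, locally uniformly in the index $n\in\mathbb{C}$,
\begin{equation*}
	D_n(\zeta)=\zeta^n\e^{-\frac14\zeta^2}\big(1+\Oh(\zeta^{-2})\big)-\begin{cases}0,&\arg\zeta=\frac\pi4,\\[2pt] \frac{\sqrt{2\pi}\,\e^{-\im\pi n}}{\Gamma(-n)}\,\zeta^{-n-1}\e^{\frac14\zeta^2}\big(1+\Oh(\zeta^{-2})\big),&\arg\zeta=-\frac{3\pi}{4}.\end{cases}
\end{equation*}
Thus, up to errors $\Oh(|\tau|^{-1})$, the pair $(W_1,\overline{W_2})\,\e^{\frac{\im}{2}\tau^2}|\tau|^{-\nu}$ equals $(1,0)$ as $\tau\to+\infty$ and $(\e^{\frac\pi2a},b(\xi))$ as $\tau\to-\infty$. The $w_A$ fill a real two-dimensional space, so they are all the solutions. The value of $|b|$ follows from $|\Gamma(1+\im y)|^2=\pi y/\sinh\pi y$.
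\end{proof}

\subsection{Matching}
We now compute $\psi(0)$ from the condition at infinity. Define
\begin{equation*}
	\Theta(E):=\frac23t-\frac\pi4-\frac E2\ln(8t)+\arg\Gamma\Big(1+\frac{\im E}{2}\Big),
\end{equation*}
with the continuous branch of the argument that vanishes at $E=0$.

\begin{prop}\label{prop:phase}
As $t\to\infty$, uniformly for $\gamma$ in compact subsets of $(0,1)$,
\begin{equation}\label{connection}
	\e^{-\mu(s,\gamma)}=\e^{\frac\pi2E}-\sqrt{\e^{\pi E}-1}\;\e^{\im(\phi-\Theta(E))}+o(1).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:apriori}, the numbers $p,q,E$ are bounded. Let $T$ be large and $t\geq T^2$. Implied constants are independent of $t$, and depend on $T$ only where a subscript says so. With $\psi$ from Lemma \ref{lem:lax}, put
\begin{equation*}
	N(\kappa):=\psi(\kappa)\,\e^{\im\theta(\kappa)}\left|\frac{\kappa+1}{\kappa-1}\right|^{\frac{\im}{2}E},\qquad N(\infty)=1,\quad N(0)=\e^{-\mu(s,\gamma)}.
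\end{equation*}

\emph{Away from $\kappa=1$.} Let $\kappa_\pm:=1\pm T/\sqrt t$, and let $\kappa$ lie in $[0,\kappa_-]$ or $[\kappa_+,\infty)$. Then $|\theta'|=\frac t2|\kappa^2-1|\geq\frac12T\sqrt t$. By \eqref{vars} we have $\omega^2-|g|^2=(\theta')^2-tE$, and we take the square root
\begin{equation*}
	\Omega:=\theta'\sqrt{1-\frac{tE}{(\theta')^2}}=\theta'-\frac{E}{\kappa^2-1}+\Oh\left(\frac{1}{t|\kappa-1|^3}\right).
\end{equation*}
Set $m:=\im g/(\omega+\Omega)$. Since $\omega+\Omega=t(\kappa^2-1)h$ with $\frac12\leq h\leq2$ and $h'=\Oh(|\kappa-1|^{-1})$,
\begin{equation*}
	m=\Oh\left(\frac{1}{\sqrt t\,|\kappa-1|}\right)=\Oh(T^{-1}),\qquad m'=\Oh\left(\frac{1}{\sqrt t\,(\kappa-1)^2}\right).
\end{equation*}
The identities $m\overline g=\im(\omega-\Omega)$ and $g+\im\omega m=-\im\Omega m$ show that $\chi:=\psi+m\overline\psi$ satisfies
\begin{equation*}
	\chi'=-\im\Omega\chi+m'\overline\psi.
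\end{equation*}
Now $\psi$ does not vanish and $\chi=\psi(1+\Oh(T^{-1}))$. Hence $\chi'/\chi=-\im\theta'+\im E/(\kappa^2-1)$, up to terms whose integral over either interval is $\Oh(T^{-1})$. Integrating, we get
\begin{equation}\label{outer}
	N(\kappa_+)=1+\Oh(T^{-1}),\qquad N(0)=N(\kappa_-)\big(1+\Oh(T^{-1})\big).
\end{equation}

\emph{Near $\kappa=1$.} For $|\tau|\leq T$, put
\begin{equation*}
	w(\tau):=\e^{-\im\eta}\,\psi\Big(1+\frac{\tau}{\sqrt t}\Big),\qquad\eta:=\frac t3-\frac E4\ln(4t),\qquad\xi:=\rho\,\e^{\im(\phi-2\eta)}.
\end{equation*}
By \eqref{keq}, $w$ solves \eqref{model} with coefficients perturbed by $\Oh_T(t^{-\frac12})$, and $a=\rho^2=E+\Oh(t^{-1})$. Since $\theta(1+\tau/\sqrt t)=-\frac t3+\frac12\tau^2+\Oh_T(t^{-\frac12})$,
\begin{equation*}
	N(\kappa_\pm)=w(\pm T)\,\e^{\frac{\im}{2}T^2}T^{-\frac{\im}{2}a}\big(1+\Oh_T(t^{-\frac12})\big).
\end{equation*}
Choose $A$ with $w_A(T)=w(T)$. By \eqref{outer} and Lemma \ref{lem:weber}, $A=1+\Oh(T^{-1})+\Oh_T(t^{-\frac12})$. Gronwall's inequality gives $w(-T)=w_A(-T)+\Oh_T(t^{-\frac12})$. Using Lemma \ref{lem:weber} and \eqref{outer} once more,
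\begin{equation*}
	N(0)=\e^{\frac\pi2a}+b(\xi)+\Oh(T^{-1})+\Oh_T(t^{-\frac12}).
\end{equation*}
Let first $t\to\infty$ and then $T\to\infty$. This proves \eqref{connection}, because $|b(\xi)|^2=\e^{\pi a}-1$ and
\begin{equation*}
	\arg(-b(\xi))=\phi-2\eta+\frac\pi4+\frac a2\ln2-\arg\Gamma\Big(1+\frac{\im a}{2}\Big)=\phi-\Theta(E)+\Oh(t^{-1}).\qedhere
\end{equation*}
\end{proof}

\section{Evaluation of \texorpdfstring{$B(v)$}{B(v)} via Proposition \ref{prop:dg}}\label{sec:const}

Fix $0<\gamma_0<\gamma_1<1$. We let $\gamma$ run through $[\gamma_0,\gamma_1]$ at a fixed large $t$. Subscripts $0,1$ mark values at the two ends, and $[\,\cdot\,]_0^1$ denotes the increment between them. By \eqref{amplitude}, $E$ and $\rho$ are bounded above and away from zero, so $\phi$ can be chosen smooth in $\gamma$.

The left side of \eqref{connection} is real. Hence $\sin(\phi-\Theta(E))=o(1)$ uniformly in $\gamma$. By continuity, $\phi-\Theta(E)$ stays within $o(1)$ of one and the same multiple of $\pi$ on the whole interval. Therefore
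\begin{equation}\label{phase}
	\phi-\phi_0=\Theta(E)-\Theta(E_0)+o(1)=\Oh(\ln t).
\end{equation}

The right side of \eqref{action} equals $-\rho^2\partial_\gamma\phi$. We integrate in $\gamma$ and use \eqref{Eexp} and \eqref{Fexp} on the left. The terms in $t$ and in $pq$ cancel, leaving
\begin{equation}\label{increment}
	\left[\frac{v^2}{4\pi^2}\ln(8t)-\frac{v^2}{4\pi^2}+B(v)\right]_0^1=-\int_{\gamma_0}^{\gamma_1}\rho^2\,\partial_\gamma\phi\,\d\gamma+o(1).
\end{equation}
We have no estimate for $\partial_\gamma\phi$, and the next lemma shows that none is needed.

\begin{lem}\label{lem:area}
As $t\to\infty$, $\displaystyle\int_{\gamma_0}^{\gamma_1}\rho^2\,\partial_\gamma\phi\,\d\gamma=\int_{E_0}^{E_1}E\,\Theta'(E)\,\d E+o(1)$.
\end{lem}

\begin{proof}
For large $t$, the relation $E=\rho^2-t^{-1}\rho^4\cos^4\phi$ in \eqref{vars} is solved by
\begin{equation*}
	\rho^2=P(E,\phi):=\frac{2E}{1+\sqrt{1-4t^{-1}E\cos^4\phi}},\qquad P=E+\Oh(t^{-1}),\quad\partial_EP=1+\Oh(t^{-1}).
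\end{equation*}
Let $S(E,\phi):=\int_{\phi_0}^\phi P(E,\varphi)\,\d\varphi$, so that $\rho^2\,\d\phi=\d S-\partial_ES\,\d E$. Along the curve $\gamma\mapsto(E,\phi)$, estimate \eqref{phase} gives
\begin{equation*}
	S=E\big(\Theta(E)-\Theta(E_0)\big)+o(1),\qquad\partial_ES=\Theta(E)-\Theta(E_0)+o(1).
\end{equation*}
By Proposition \ref{prop:dg}, $E$ is monotone in $\gamma$, so $\int|\d E|=E_1-E_0=\Oh(1)$. The errors thus remain $o(1)$ after integration:
\begin{equation*}
	\int\rho^2\,\d\phi=E_1\big(\Theta(E_1)-\Theta(E_0)\big)-\int_{E_0}^{E_1}\big(\Theta(E)-\Theta(E_0)\big)\,\d E+o(1).
\end{equation*}
An integration by parts finishes the proof.
\end{proof}

We have $\Theta'(E)=-\frac12\ln(8t)+\frac12\Re\frac{\Gamma'}{\Gamma}(1+\frac{\im E}{2})$, and $E_j=v_j/\pi+\Oh(t^{-1})$ by \eqref{amplitude}. When Lemma \ref{lem:area} is inserted into \eqref{increment}, the terms in $\ln(8t)$ cancel up to $o(1)$. Letting $t\to\infty$ and writing $y=E/2$, we arrive at
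\begin{equation*}
	B(v_1)-B(v_0)=\int_{v_0/2\pi}^{v_1/2\pi}\left(2y-2y\,\Re\frac{\Gamma'}{\Gamma}(1+\im y)\right)\d y.
\end{equation*}
The Barnes function satisfies $\frac{G'}{G}(1+z)=\frac12\ln(2\pi)-\frac12-z+z\frac{\Gamma'}{\Gamma}(1+z)$, see \cite[\S5.17]{NIST}. So the integrand is the $y$-derivative of $\ln\big(G(1+\im y)G(1-\im y)\big)$, and $B-\mathcal{G}$ is constant on $(0,\infty)$. Both functions are continuous at $0$ and vanish there. Hence $B=\mathcal{G}$, and Theorem \ref{thm:GUE} follows from Proposition \ref{prop:unif}.\qed

\section{The GOE and GSE expansions (Theorem \ref{thm:GOSE})}\label{sec:GOSE}

It remains to determine the behavior of $\mu$. Its limit is the total integral computed in \cite{BBDI}, which here comes out of \eqref{connection}.

\begin{lem}\label{lem:mu}
For fixed $\gamma\in(0,1)$, we have $\mu(s,\gamma)=\mu_\infty+\Oh(|s|^{-\frac34})$ as $s\to-\infty$, where $\tanh\mu_\infty=\sqrt\gamma$.
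\end{lem}

\begin{proof}
In the region \eqref{region}, Lemma \ref{lem:apriori} and \eqref{system} give
\begin{equation*}
	\partial_t\mu=\frac23t^{-\frac12}p=t^{-\frac12}\dot q+\Oh\big(\sqrt v\,(1+v)\,t^{-\frac32}\big).
\end{equation*}
Integrating by parts, we find a continuous function $\mu_\infty(\gamma)$ such that
\begin{equation}\label{mutail}
	\mu(s,\gamma)=\mu_\infty(\gamma)+\Oh\big(\sqrt v\,(1+v)\,t^{-\frac12}\big),
\end{equation}
with an absolute implied constant. In \eqref{connection} we have $E\to v/\pi$, and $\e^{\im(\phi-\Theta(E))}$ is within $o(1)$ of $\pm1$. Hence $\e^{-\mu_\infty}=\e^{v/2}\mp\sqrt{\e^v-1}$, that is, $\tanh\mu_\infty=\pm\sqrt\gamma$. By continuity the sign is the same for all $\gamma\in(0,1)$. To find it, divide \eqref{mutail} by $\sqrt\gamma$ and let $\gamma\downarrow0$. By Subsection \ref{sec:facts}, this gives $\int_s^\infty\Ai=\pm1+\Oh(t^{-\frac12})$. Since $\int_{\mathbb{R}}\Ai=1$, the sign is $+$.
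\end{proof}

Theorem \ref{thm:GOSE} is trivial for $\gamma=0$, so let $\gamma\in(0,1)$. Lemma \ref{lem:mu} gives $\cosh\mu_\infty=\e^{v/2}$, whence
\begin{equation*}
	\cosh^2\left(\tfrac12\mu(s,\gamma)\right)=\frac{1+\e^{v/2}}{2}+\Oh\big(|s|^{-\frac34}\big).
\end{equation*}
Since $1-\tilde\gamma=(1-\gamma)^2$, replacing $\gamma$ by $\tilde\gamma$ doubles $v$. Lemma \ref{lem:mu}, applied at $\tilde\gamma$, shows that $\cosh\mu-\sqrt{\tilde\gamma}\sinh\mu=1-\gamma+\Oh(|s|^{-\frac34})$. The fraction in \eqref{F14} therefore equals
\begin{equation*}
	\frac{2(1-\gamma)}{2-\gamma}+\Oh\big(|s|^{-\frac34}\big)=\frac{2}{1+\e^v}+\Oh\big(|s|^{-\frac34}\big).
\end{equation*}
Taking logarithms in \eqref{F14} and applying Theorem \ref{thm:GUE} proves Theorem \ref{thm:GOSE}.\qed

\begin{thebibliography}{99}

\bibitem{BBDI} J. Baik, R. Buckingham, J. DiFranco, A. Its, Total integrals of global solutions to Painlev\'e II, \emph{Nonlinearity} \textbf{22} (2009), 1021--1061.

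\bibitem{BCLM} A. Bassom, P. Clarkson, C. Law, J. McLeod, Application of uniform asymptotics to the second Painlev\'e transcendent, \emph{Arch. Rational Mech. Anal.} \textbf{143} (1998), 241--271.

\bibitem{BCI} A. Bogatskiy, T. Claeys, A. Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, \emph{Comm. Math. Phys.} \textbf{347} (2016), 127--162.

\bibitem{BCP} O. Bohigas, J. de Carvalho, M. Pato, Deformations of the Tracy-Widom distribution, \emph{Phys. Rev. E} \textbf{79} (2009), 031117.

\bibitem{BB} T. Bothner, R. Buckingham, Large deformations of the Tracy-Widom distribution I. Non-oscillatory asymptotics, \emph{Comm. Math. Phys.} \textbf{359} (2018), 223--263; arXiv:1702.04462.

\bibitem{BDIK} T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II, \emph{Oper. Theory Adv. Appl.} \textbf{259} (2017), 213--234.

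\bibitem{BIP} T. Bothner, A. Its, A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo-Miwa-Ueno differential, \emph{Adv. Math.} \textbf{345} (2019), 483--551.

\bibitem{CC} C. Charlier, T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, \emph{Comm. Math. Phys.} \textbf{375} (2020), 1299--1339.

\bibitem{D} M. Dieng, Distribution functions for edge eigenvalues in orthogonal and symplectic ensembles: Painlev\'e representations, \emph{Int. Math. Res. Not.} (2005), no. 37, 2263--2287.

\bibitem{FN} H. Flaschka, A. Newell, Monodromy- and spectrum-preserving deformations I, \emph{Comm. Math. Phys.} \textbf{76} (1980), 65--116.

\bibitem{F} P. Forrester, Hard and soft edge spacing distributions for random matrix ensembles with orthogonal and symplectic symmetry, \emph{Nonlinearity} \textbf{19} (2006), 2989--3002.

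\bibitem{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin, Yu. Zhuravlov, Painlev\'e II connection problem revisited, arXiv:2610.28227.

\bibitem{IK} A. Its, A. Kapaev, The method of isomonodromy deformations and connection formulas for the second Painlev\'e transcendent, \emph{Math. USSR-Izv.} \textbf{31} (1988), 193--207.

\bibitem{ILP} A. Its, O. Lisovyy, A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, \emph{Duke Math. J.} \textbf{167} (2018), 1347--1432.

\bibitem{IN} A. Its, V. Novokshenov, \emph{The Isomonodromic Deformation Method in the Theory of Painlev\'e Equations}, Lecture Notes in Math. 1191, Springer, 1986.

\bibitem{IP} A. Its, A. Prokhorov, Connection problem for the tau-function of the Sine-Gordon reduction of Painlev\'e-III equation via the Riemann-Hilbert approach, arXiv:1506.07485.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

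\bibitem{SA} H. Segur, M. Ablowitz, Asymptotic solutions of nonlinear evolution equations and a Painlev\'e transcendent, \emph{Physica D} \textbf{3} (1981), 165--184.

\bibitem{Si} N. Sinitsyn, Multivariable Painlev\'e-II equation: connection formulas for asymptotic solutions, arXiv:2603.22470.

\bibitem{TW1} C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} \textbf{159} (1994), 151--174.

\bibitem{TW2} C. Tracy, H. Widom, On orthogonal and symplectic matrix ensembles, \emph{Comm. Math. Phys.} \textbf{177} (1996), 727--754.

\bibitem{Z} C. Zener, Non-adiabatic crossing of energy levels, \emph{Proc. Roy. Soc. London A} \textbf{137} (1932), 696--702.

\end{thebibliography}

\end{document}
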